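Claude

*Autonomous unpublished manuscript*

UDC 532.5.031, 517.938.5

# Four Liouville tori merge into one only for equal intensities in a generalized integrable model of vortex dynamics

## 1. Introduction

Two point vortices with positions $z_j=x_j+{\rm i}y_j$ and nonzero intensities $\Gamma_j$ move according to

$$\Gamma_j\dot x_j=\frac{\partial H}{\partial y_j},\qquad \Gamma_j\dot y_j=-\frac{\partial H}{\partial x_j},\qquad j=1,2,\tag{1}$$

$$H=\frac{\Gamma_1^2}{2}\ln(1-|z_1|^2)+\frac{\Gamma_2^2}{2}\ln(1-|z_2|^2)+\Gamma_1\Gamma_2\bigl[\varepsilon\ln|1-z_1\bar z_2|-k\ln|z_1-z_2|\bigr].\tag{2}$$

Here $c,\varepsilon\ge0$ and $k=c+\varepsilon>0$. The value $\varepsilon=0$ gives a Bose–Einstein condensate in a harmonic trap [1, 2]. The values $c=0$, $\varepsilon=1$ give an ideal fluid in a disk [3]. The phase space is $\{|z_1|<1,\ |z_2|<1,\ z_1\ne z_2\}$, and the integral $F=\Gamma_1|z_1|^2+\Gamma_2|z_2|^2$ makes the system Liouville integrable.

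A *leaf* is a connected component of a level $\{F=f,\ H=h\}$. We say that the bifurcation $n\mathbb T^2\to\mathbb T^2$ occurs at a leaf if, near it on $\{F=f\}$, the levels of $H$ consist of $n$ tori on one side of $h$ and of one torus on the other.

For equal intensities, the bifurcation $3\mathbb T^2\to\mathbb T^2$ was found in [4, 5] at $\varepsilon=0$, $c>3$. Ryabov [6] then located a bifurcation $4\mathbb T^2\to\mathbb T^2$ numerically at $\Gamma_1=\Gamma_2=1$, $c=12$, $\varepsilon=28$. Ryabov and Shadrin [7] gave implicit equations of the bifurcation diagram for unequal intensities. They showed on examples how these singular leaves split when the ratio of intensities is perturbed, and proposed classification over all parameters as a further problem. Diagrams for intensities of opposite signs were constructed in [8, 9]. These works leave open whether either bifurcation can occur for unequal intensities. We settle this for four tori and all intensities, and for three tori and all intensities of the same sign.

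**Theorem 1.** *Fix the intensities $\Gamma_1,\Gamma_2$.*

1. *The bifurcation $4\mathbb T^2\to\mathbb T^2$ occurs for some $c,\varepsilon$ if and only if $\Gamma_1=\Gamma_2$.*
2. *If $\Gamma_1\Gamma_2>0$, the bifurcation $3\mathbb T^2\to\mathbb T^2$ occurs for some $c,\varepsilon$, at a leaf with two nondegenerate saddle circles.*
3. *The bifurcation $n\mathbb T^2\to\mathbb T^2$ never occurs for $n\ge5$.*

Thus, for intensities of the same sign, the largest number of tori that merge into one is exactly four when the intensities are equal, and exactly three for every other ratio.

Reduction by rotations and the use of collinear configurations follow [6, 7]. The other tools are classical. One is the phase count behind the Hermite–Biehler theorem [10]. The other is Descartes' rule of signs [11], whose proof by Rolle's theorem also applies to power and Laurent series.

## 2. Reduction and the critical set

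Put $r_j=|z_j|$. The quotient of $\{F=f\}$ by rotations is a planar surface, and closed level curves of $H$ on it correspond to Liouville tori.

For fixed $r_1,r_2$, the bracket in (2) has negative derivative with respect to $|z_1-z_2|^2$, since
$$|1-z_1\bar z_2|^2=|z_1-z_2|^2+(1-r_1^2)(1-r_2^2).$$
Hence all critical points are collinear with the centre and nondegenerate in the angular direction. Points with $r_1r_2=0$ are not critical.

Let $g$ be the restriction of $H$ to collinear configurations, a function of one variable. A critical point is a topological saddle exactly when $g$ has a strict extremum there, of the type opposite to the angular one. Such extrema persist under small changes of $f,c,\varepsilon$. By the Euler characteristic, a bifurcation $n\mathbb T^2\to\mathbb T^2$ needs $n-1$ saddles.

Renumbering the vortices, or multiplying both intensities by a constant, does not change the foliation.

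### 2.1. Intensities of opposite signs

**Lemma 1.** *If $\Gamma_1\Gamma_2<0$, each level of $F$ contains at most two saddle circles.*

*Proof.* Take $\Gamma_1=1$, $\Gamma_2=-a<0$, $f\ge0$. By persistence we may assume that $f>0$, $\varepsilon>0$ and the parameters are generic. Put $t=r_2/r_1$ for vortices on opposite sides of the centre, and $t=-r_2/r_1$ for vortices on the same side. Up to a constant,

$$g=\tfrac12\ln(1-f-at^2)+\tfrac{a^2}2\ln(1-(f+a)t^2)-a\varepsilon\ln(1+ft-at^2)+ak\ln|1+t|+\kappa\ln(1-at^2)$$

for some $\kappa\neq0$. So $g'$ has nine simple poles and at most seven zeros. Its four positive poles have residues of signs $+,+,\operatorname{sign}\kappa,-$, in that order. This forces two zeros beyond the physical interval.

For $t>0$, the function $g$ is strictly concave in $r_2^2$. Indeed, $r_1^2=f+ar_2^2$, and the derivatives of $\ln(r_1+r_2)$ and $\ln\frac{r_1+r_2}{1+r_1r_2}$ with respect to each $r_j^2$ decrease as both radii grow. Since $g'(0)>0$, there is one critical point with $t>0$. It is a maximum of $H$.

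All saddles are therefore local maxima of $g$ with $t<0$. To the right of each, before the next maximum or $t=0$, lies a local minimum or the pole $t=-1$. Three saddles would give at least $5+1+2=8$ zeros. ∎

### 2.2. Intensities of the same sign

From now on $\Gamma_1=\gamma\ge1$ and $\Gamma_2=\gamma^{-1}$. Put

$$\alpha=\frac{\gamma+\gamma^{-1}}2,\quad \beta=\frac{\gamma-\gamma^{-1}}2,\quad \sigma=\frac{\gamma^2+\gamma^{-2}}2,\quad A=1-\frac f\gamma,\quad B=1-\gamma f.$$

Then $0<f<2\alpha$ and $AB<1$. Let $t=\pm r_2/(\gamma r_1)$, with the plus sign for opposite sides of the centre. Up to a constant,

$$g=\frac{\gamma^2}2\ln(t^2+A)+\frac{\ln(1+Bt^2)}{2\gamma^2}+\varepsilon\ln(1+ft+t^2)-k\ln|1+\gamma t|+\Bigl(\frac k2-\varepsilon-\sigma\Bigr)\ln(1+t^2).$$

Hence

$$Z:=(1+t^2)g'=\frac{\gamma ft}{t^2+A}-\frac{ft/\gamma}{1+Bt^2}+\frac{C}{D}=\frac{N}{(t^2+A)(1+Bt^2)D},\tag{3}$$

where

$$D=(1+\gamma t)(1+ft+t^2),\qquad C=\varepsilon f(1-t^2)(1+\gamma t)-k(\gamma-t)(1+ft+t^2),$$

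$$N=(t^2+A)(1+Bt^2)C+ftD\bigl[\gamma(1+Bt^2)-(t^2+A)/\gamma\bigr].$$

Call the parameters *generic* if $AB\,N(0)N(1)\ne0$ and $\deg N=7$.

The nonphysical sets $\{t^2<-A\}$ (for $A<0$) and $\{Bt^2<-1\}$ (for $B<0$) will be called *gaps*. For generic parameters each gap contains a root of $N$. Indeed, $N$ has opposite signs at $\pm\sqrt{-A}$, and it has equal signs at $\pm1/\sqrt{-B}$ while its degree is odd.

A level curve $H=h$ covers the set $\{t\ge0: g(t)\le h\le g(-t)\}$ twice, and each interval of this set gives one circle. Suppose a leaf contains $n_1$ local maxima of $g$ with $t>0$ and $n_2$ local minima with $t<0$. Then there are $n_1+1$ tori just below it and $n_2+1$ just above. So $4\mathbb T^2\to\mathbb T^2$ requires $(n_1,n_2)=(3,0)$ or $(0,3)$.

Suppose that all roots $t_j$ of $N$ are real. For $s\ge0$ define the continuous function

$$\Phi(s)=\sum_{j=1}^7\arctan\frac s{t_j}+\arctan\gamma s+\arg(1-s^2+{\rm i}fs),\qquad \Phi(0)=0.$$

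Then $(N/D)({\rm i}s)$ is a positive multiple of $N(0)e^{-{\rm i}\Phi(s)}$. Put $v=s^2$. Taking real parts in (3) gives

$$\cos\Phi(s)=0\iff (A-v)(1-Bv)(1-v)Q(v)=0,\tag{4}$$

$$Q(v)=\varepsilon f(1+v)(1+\gamma^2v)-k\gamma\bigl[(1-v)^2+f^2v\bigr].$$

We shall use twice that $\bigl|\frac{d}{d\ln s}\arctan\frac st\bigr|\le\frac12$.

Critical points with $t<0$ are discarded in [7]. They do exist for $\gamma>1$ and small $k$, so we must treat them.

**Lemma 2.** *Critical points with $t<0$ require $\gamma>1$ and $k<1$. At most two of them are local minima of $g$.*

*Proof.* Such a point satisfies

$$\frac{\Gamma_1}{1-r_1^2}-\frac{\Gamma_2}{1-r_2^2}=\frac{\Gamma_1}{r_2(r_2-r_1)}\Bigl(c+\varepsilon\frac{1-r_1^2}{1-r_1r_2}\Bigr)+\frac{\Gamma_2}{r_1(r_2-r_1)}\Bigl(c+\varepsilon\frac{1-r_2^2}{1-r_1r_2}\Bigr).$$

Comparing signs gives $r_2>r_1$ and $\gamma>1$. Then $k<r_2(r_2-r_1)/(1-r_1^2)<1$.

Suppose there are three minima; we may take generic parameters. The derivative $g'$ is positive near both ends of the physical interval to the left of $-1/\gamma$. So $N$ has six roots there, and all its roots are real. Two gaps are then impossible, so $A>0$.

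The coefficients $N_j$ of $N$ change sign at most once. We have

$$N_0=A(\varepsilon f-k\gamma)<0,\qquad N_1=f^2+A(2\beta f+\varepsilon f\gamma+kB)>0,$$

where for $B<0$ we use $2\beta f+kB>2\beta f+B=A$. Therefore

$$0\le N_6=f(\gamma^2B-1)-B\bigl(\varepsilon f+k(\gamma-f)\bigr).$$

If $B<0$, the right side is negative, because $\varepsilon f+k(\gamma-f)<\gamma<\gamma^2f$. So $B>0$ and $\gamma^2B>1$. This gives $f<\gamma^{-1}-\gamma^{-3}<0.385$ and $A>3/4$. The seventh root is positive.

By (4), $\Phi(1)-\Phi(\sqrt A)\in\pi\mathbb Z$. The last two terms of $\Phi$ contribute
$$\frac\pi2+\arctan\gamma-2\arctan(\gamma\sqrt A),$$
which lies between $\arctan\gamma^{-1}\ge\pi/(4\gamma)$ and $\pi/2$. Each root contributes at most $\frac14\ln(1/A)\le f/(3\gamma)$ in absolute value, and only six contributions are negative. Since $2f<\pi/4$, the total lies in $(0,\pi)$, a contradiction. ∎

Suppose now that $g$ has three local maxima with $t>0$, and that the parameters are generic. Label them $t_2<t_4<t_6$. Between them lie minima $t_3,t_5$.

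- If $A>0$, then $g'(0)<0$, so there is a minimum $t_1\in(0,t_2)$. If $A<0$, let $t_1$ be a root in the gap.
- If $B>0$, then $Z(+\infty)>0$, so there is a minimum $t_7>t_6$. If $B<0$, let $t_7$ be a root in the gap.

These are all seven roots of $N$, and they are simple. In particular, a fourth maximum is impossible. Together with Lemmas 1 and 2, this proves part 3 of Theorem 1.

## 3. On the bifurcation of three tori

**Equal intensities.** Take $\gamma=f=1$, $c=12$ and $m=r_1r_2\in(0,\frac12]$. Each $m<\frac12$ corresponds to two values of $t>0$. Here

$$g=\ln m+\varepsilon\ln(1+m)-\frac k2\ln(1+2m),$$

and $dg/dm$ has the sign of $1-9m+(\varepsilon-10)m^2$. For $24<\varepsilon<121/4$ this quadratic has simple roots $m_1<m_2<\frac12$. So $g$ has two equal maxima at $m_1$ and a third at $m=\frac12$, all nondegenerate.

The difference $g(m_1)-g(\frac12)$ is positive at $\varepsilon=24$ and negative at $\varepsilon=121/4$. Where it is positive we obtain $3\mathbb T^2\to\mathbb T^2$. Where it vanishes we obtain $4\mathbb T^2\to\mathbb T^2$, which confirms analytically the phenomenon found in [6].

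**Unequal intensities.** Let $\gamma>1$, $f=\gamma$ and $\varepsilon=\lambda c$. The physical interval is $0<t<t_L=(\gamma^2-1)^{-1/2}$, and

$$g=\gamma^2\ln t+U(t)+cV_\lambda(t),\qquad V_\lambda=-\ln(r_1+r_2)+\lambda\ln\frac{1+r_1r_2}{r_1+r_2}.$$

The function $U$ is smooth on $[0,t_L)$, bounded above, and independent of $c$ and $\lambda$.

The first logarithm in $V_\lambda$ is positive on $(0,t_L]$ and is asymptotic to $\gamma t$ at $0$. The second is positive on $(0,t_L)$, vanishes at $t_L$, and is $O(t^2)$ at $0$. Their ratio therefore attains a minimum $\lambda_0>0$ at an interior point $t_*$. Thus $V_{\lambda_0}\le0$, with equality at $0$ and $t_*$.

The numerator of $V_{\lambda_0}'$ is a cubic, and it has a root in $(0,t_*)$. A degenerate maximum at $t_*$, or a second interior zero of $V_{\lambda_0}$, would need four roots. So neither occurs.

Choose small closed neighbourhoods $I_0$ of $0$ and $I_*$ of $t_*$, and then a small $\delta>0$. For $|\lambda-\lambda_0|\le\delta$ and large $c$ the following hold uniformly.

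- In $I_0$, every critical point of $g$ has $t\asymp1/c$, and there $g''=-\gamma^2/t^2+O(c)<0$. So there is exactly one, a maximum of height $-\gamma^2\ln c+O(1)$.
- In $I_*$, there is exactly one critical point. It is a nondegenerate maximum of height $c\max_{I_*}V_\lambda+O(1)$.
- Elsewhere, $g\le-c\cdot\mathrm{const}+O(1)$ with a positive constant.

The number $\max_{I_*}V_\lambda$ is negative at $\lambda_0-\delta$ and positive at $\lambda_0+\delta$. So the two heights coincide for some $\lambda$, and these points are the only global maxima of $g$ on $t>0$. Since $k>1$, Lemma 2 shows that $g(-t)$ has no critical points. The level is therefore a single leaf with $(n_1,n_2)=(2,0)$. This proves part 2 of Theorem 1.

## 4. On the bifurcation of four tori

It remains to prove the following.

**Theorem 2.** *If $\gamma>1$ and $g$ has three local maxima with $t>0$, their heights are not all equal.*

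We shall show that the reflection $t\mapsto1/t$ raises the energy of points with $t>1$. The main work is to show that it sends one of the maxima to a point where $g$ does not exceed the highest maximum.

### 4.1. The reflection

Put $t=\tan(\frac\pi4-\psi)$ and $G(\psi)=g(t)$, so that the reflection is $\psi\mapsto-\psi$. Write

$$\rho=\frac f2,\quad \eta=1-\alpha f,\quad m=\rho\cos2\psi,\quad u=f\sin2\psi,\quad \theta=\arctan\gamma-\frac\pi4,\quad\nu=\tan\theta.$$

Then $\Gamma_1r_1^2=\rho+u/2$, $\Gamma_2r_2^2=\rho-u/2$ and $r_1r_2=m$. Also

$$\Pi(\psi):=(1-r_1^2)(1-r_2^2)=\Pi_0-\frac{u^2}4+\beta u,\qquad \Pi_0=\eta+\rho^2=(\gamma-\rho)(\gamma^{-1}-\rho).$$

Formula (3) becomes

$$W:=\Pi G'=\Pi J-m\ell,\qquad \ell=\sigma u+2\beta\eta,\tag{5}$$

$$J=k\tan(\psi+\theta)-\frac{\varepsilon u}{1+m}=k\,\frac{\alpha u+\beta f}{f+2\alpha m}-\frac{\varepsilon u}{1+m}.$$

Consequently

$$E(\psi):=\frac{W(\psi)+W(-\psi)}{2\beta}=uJ+\frac{kf\,\Pi(-\psi)}{f+2\alpha m}-2\eta m.\tag{6}$$

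**Lemma 3.** *Let $\gamma f<2$, and assume $k\ge(1+\alpha)f$ if $\eta>0$. Then $G'(0)>0$. If $\psi>0$ and $-\psi$ is physical, then so is $\psi$, and $G(\psi)>G(-\psi)$.*

*Proof.* Both numbers $\rho\pm u/2$ lie in $(0,\gamma^{-1})$, so $\psi$ is physical. From (3),

$$\frac{G'(\psi)+G'(-\psi)}{2\beta}=\frac{kf}{f+2\alpha m}+m\Bigl[\chi\Bigl(\rho+\frac u2\Bigr)+\chi\Bigl(\rho-\frac u2\Bigr)\Bigr],$$

$$\chi(\xi)=\frac{\xi^2}{(\gamma-\xi)(\gamma^{-1}-\xi)}-1.$$

On $(0,\gamma^{-1})$ the function $\chi$ is convex and exceeds $-1$, and $\chi(\rho)=-\eta/\Pi_0$. If $\eta\le0$, the bracket is nonnegative. If $\eta>0$, the right side exceeds $k/(1+\alpha)-f\ge0$. In both cases it is positive, and integration finishes the proof. ∎

### 4.2. Sum rules for the roots

In Lemmas 4–6 the parameters are generic, $\gamma>1$, and $g$ has three maxima $t_2<t_4<t_6$. Put

$$\psi_j=\frac\pi4-\arctan t_j\quad(j\le6),\qquad \psi_7=\arctan\frac1{t_7}-\frac\pi4.$$

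The factorization of $N$ gives

$$W=\mathrm{const}\cdot\frac{\prod_{j=1}^7\sin(\psi-\psi_j)}{(1+m)\cos(\psi+\theta)}.\tag{7}$$

**Lemma 4.** *The roots in the gaps are negative. If $A>0$, then*

$$\sum_{j=1}^7\arctan\frac{\sqrt A}{t_j}+2\arctan(\gamma\sqrt A)=\frac\pi2,\qquad k>(1+\alpha)f.\tag{8}$$

*If $A>0$ or $t_6<1$, then*

$$\sum_{j=1}^7\psi_j=-\theta,\qquad k<2\varepsilon+2\sigma.\tag{9}$$

*Proof.* Let $d$ be the number of gaps and $d'\le d$ the number of negative roots. Since $\Phi(\infty)=(5-d')\pi$, the function $\cos\Phi$ has at least $5-d'$ positive zeros. By (4) it has at most $5-d$. It follows that:

- $d'=d$;
- $Q$ has two positive roots $v_1<v_2$;
- the positive zeros in (4) are distinct, and $\Phi=(n-\frac12)\pi$ at the $n$-th one.

The constant and leading coefficients of $Q$ are $\varepsilon f-k\gamma$ and $\gamma(\varepsilon f\gamma-k)$. They have the same sign. If they were positive, the middle coefficient would exceed $k\gamma(3+\gamma^2-f^2)>0$, which excludes positive roots. So they are negative, $v_1v_2\ge1$, and $v_2>1$. Also $N(0)$ has the sign of $-A$. Hence

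$$\operatorname{sign}\operatorname{Im}(N/D)=(-1)^{n-1}\operatorname{sign}A\quad\text{at the $n$-th zero.}\tag{10}$$

Let $A>0$. At $v=A$ we have $\operatorname{Im}(N/D)=\sqrt A\,\gamma f(1-AB)>0$, so this zero has odd number. Only $v_1$ could precede it, so it is the first. This gives the identity in (8), because $\arg(1-A+{\rm i}f\sqrt A)=\arctan(\gamma\sqrt A)$.

Evaluating $\Phi(1)$ now gives $\sum\psi_j=-\theta$ if $v_1<1$, and $\sum\psi_j=-\theta-\pi$ if $v_1>1$. We exclude the second case. If $t_6<1$, it is impossible because $\sum\psi_j>\psi_7>-3\pi/4$.

So let $A>0$ and $v_1>1$. If $B<0$, put $\mu=\arctan\sqrt{-B}$. Then $\psi_j>\mu-\pi/4$ for $j\le6$, and $\psi_7>-\mu-\pi/4$. The sum rule forces $\mu<3\pi/20$. For either sign of $B$ we get $f^2<\gamma f<1.26$.

The inequality $Q(1)<0$ reads $2\varepsilon f(1+\gamma^2)<k\gamma f^2$. For $v\ge1$ it implies

$$Q(v)<k\gamma(v-1)\bigl[1-(1-f^2/2)v\bigr],$$

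so $v_2<3$. Between $v=1$ and $v=v_2$ the phase must grow by at least $2\pi$. But it grows by less than $2\ln3+\pi/2$, a contradiction.

Thus $v_1<1$. At $v=1$, (10) gives $\operatorname{Im}Z({\rm i})=k-2\varepsilon-2\sigma<0$, which completes (9).

Finally, if $A>0$, then (10) at $v=v_1\in(A,1)$ gives

$$0<\frac{\operatorname{Im}Z({\rm i}\sqrt{v_1})}{\sqrt{v_1}}=\frac{\gamma f}{A-v_1}-\frac{f/\gamma}{1-Bv_1}+\frac{k\gamma(2\alpha-f)}{1+\gamma^2v_1}.$$

Drop the negative middle term, and use that $(1+\gamma^2v)/(v-A)$ decreases on $(A,1]$. We obtain

$$k>\frac{2\alpha\gamma^2}{2\alpha-f}\ge\frac{2\gamma^2f}{\alpha}\ge(1+\alpha)f.\qquad∎$$

In (8), the terms with $j=6,7$ have a positive sum, since $|t_7|>t_6$. Also, $\eta>0$ implies $A>0$.

### 4.3. Position of the maxima

**Lemma 5.** *We have $t_6>1$, and consequently $\gamma f<2$.*

*Proof.* Suppose $t_6<1$. If $A>0$, then (8) gives $7\arctan\sqrt A<\pi/2$. So in all cases

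$$f>0.947\gamma.\tag{11}$$

*Step 1: $\gamma f<2$.* Suppose $\gamma f\ge2$, so that $B<0$. Write

$$DZ=\frac{f^2t(1+\gamma t)^2}{t^2+A}+\Bigl[C+2\beta ft(1+\gamma t)-\frac{f^2t^2(1+\gamma t)^2}{\gamma(1+Bt^2)}\Bigr].$$

The Taylor coefficients $d_n$ of the bracket are negative for $n\ge4$, and $d_3=k-\varepsilon f\gamma-2f^2$.

If $A<0$, the Laurent series of $DZ$ on the physical interval has five positive zeros. Its coefficients are positive for $n\le-1$ and equal $d_n$ for $n\ge2$. Descartes' rule forces $d_3>0$.

If $A>0$, the power series of $(t^2+A)DZ$ has six positive zeros, and its coefficients are negative for $n\ge6$. So its $t^5$ coefficient $d_3+Ad_5$ is positive, and again $d_3>0$.

With (9) this gives $2\varepsilon+2f^2<k<2\varepsilon+2\sigma$. But (11) and $\gamma f\ge2$ give
$$2f^2=\tfrac32f^2+\tfrac12f^2>\gamma^2+2\gamma^{-2}>2\sigma.$$
Hence $\gamma f<2$. By (11), $\gamma^2<2.112$, so $\alpha<1.08$, $\sigma<1.3$ and $\nu<0.19$. Also $\Pi_0>0$.

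*Step 2: a lower bound for $W''(0)/W(0)$.* The angles $\psi_1,\dots,\psi_6$ are positive. By (9), their sum is less than $\Sigma:=|\psi_7|$, and $\Sigma<\pi/2$ because $|B|<1$. Put $w_j=\cot\psi_j$ and $S=w_1+\dots+w_6$. Differentiating the logarithm of (7) twice gives

$$\frac{W''(0)}{W(0)}\ge\sum_{j=1}^6w_j(S-w_j)-2(\cot\Sigma+\nu)S-6.$$

By convexity of the cotangent, $S-w_j\ge5\cot(\Sigma/5)$ and $S\ge6\cot(\pi/12)>22$. Moreover $\cot\Sigma\le\frac15\cot(\Sigma/5)$ and $\cot(\Sigma/5)>3$. Hence

$$\frac{W''(0)}{W(0)}>22\,(4.6\cdot3-0.38)-6>200.$$

*Step 3: an upper bound.* The same ratio equals $E''(0)/E(0)$. From (6),

$$E(0)=\frac{k\Pi_0}{1+\alpha}-f\eta,\qquad E''(0)=4f\eta+\frac{4\alpha k\Pi_0}{(1+\alpha)^2}+8f^2\Bigl[\frac{k(\alpha-f/4)}{f(1+\alpha)}-\frac\varepsilon{1+\rho}\Bigr].$$

Let $f\le1.2$. Then (11) gives $\alpha<1.03$, $0.12<\Pi_0<0.28$, $\rho^2>0.22$ and $\eta<0.053$. If $\eta>0$, then $f\eta<k\eta/(1+\alpha)$ by (8). In either case

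$$E(0)\ge\frac{k\min(\Pi_0,\rho^2)}{1+\alpha}>\frac{0.12\,k}{1+\alpha},\qquad E''(0)<\frac{9k}{1+\alpha}.$$

The ratio is below $75$.

Let $f\ge1.2$. Then $\eta<0$ and $2\alpha\le\rho^2+3\rho$. The latter inequality is equivalent to $\frac{\alpha-f/4}{f(1+\alpha)}\le\frac1{2(1+\rho)}$. By (9), the bracket in $E''(0)$ is less than $\sigma/(1+\rho)$. Therefore

$$E''(0)\le\frac{4k\Pi_0}{1+\alpha}+6.5f^2,\qquad E(0)\ge\frac{k\Pi_0}{1+\alpha}+\frac{f^2}6,$$

and the ratio is at most $39$.

Both bounds contradict Step 2. So $t_6>1$. The point $t=1$ then satisfies $1+Bt^2>0$, which means $\gamma f<2$. ∎

By Lemmas 4 and 5, the hypotheses of Lemma 3 hold. In particular $G'(0)>0$.

**Lemma 6.** *If $A>0$, some maximum $\psi_i<0$ satisfies $-\psi_i\le\psi_1$.*

*Proof.* Suppose that $-\psi_i>\psi_1$ for every negative maximum $\psi_i$.

*Step 1: $\psi_4>0$.* If $\psi_4<0$, then $\psi_3<0$ because $G'(0)>0$. The numbers $\psi_1+\psi_4$, $\psi_2+\psi_5$, $\psi_3$ and $\psi_6$ are negative, so (9) gives $\psi_7>-\theta$. Hence $B>0$, all $t_j$ lie in $(0,\gamma)$, and $Z(\gamma)>0$.

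By (8), $\gamma\sqrt A<1$. So $\sqrt A/t_j>A$, and (8) gives $7\arctan A<\pi/2$, whence $A<1/3$. At $t=\gamma$, the first two terms of (3) together have the sign of

$$B\gamma^4-A=(\gamma^2-1)\bigl[A(\gamma^4+\gamma^2+1)-\gamma^4\bigr]<0,$$

and $C(\gamma)\le0$. So $Z(\gamma)<0$, a contradiction.

Thus $\psi_5<0<\psi_4$. Now (8) gives $6\arctan\sqrt A<\pi/2$ and $3\arctan(\sqrt A/t_3)<\pi/2$. Together with $\gamma f<2$, this yields

$$t_3^2>3A,\quad f>0.928\gamma,\quad \gamma<1.469,\quad \eta<0.072,\quad\beta<0.4,\quad \sigma<1.31,\quad\theta<11^\circ.\tag{12}$$

Put $\psi_*=-\psi_6\in(\psi_1,\pi/4)$ and $R=\dfrac{\Pi(-\psi)}{m(f+2\alpha m)}$. By (6),

$$\frac1{2\beta}\Bigl(1+\frac{W(-\psi)}{W(\psi)}\Bigr)=\frac{uJ}{W}+\frac mW\,(kfR-2\eta).\tag{13}$$

We have $W(\psi_*)>0$, and $\psi_6$ is a nondegenerate maximum. So the left side has positive derivative at $\psi_*$. We shall show that the right side does not.

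*Step 2: $m/W$ decreases on $(\psi_1,\pi/4)$.* Put $\tau=\tan\psi$, $\tau_j=\tan\psi_j$ and $\omega^2=(1+\rho)/(1-\rho)$. Then $\tau_1,\dots,\tau_4>0$, while $\tau_5,\tau_6\in(-1,0)$ and $\tau_7<0$. By (7), up to positive constants,

$$\frac mW=\frac{(1-\tau^4)(1-\nu\tau)(\omega^2+\tau^2)}{\prod_j(\tau-\tau_j)},\qquad \frac{uJ}W=\frac{\tau(1+\tau^2)P(\tau)}{\prod_j(\tau-\tau_j)},$$

where

$$P=(1-\nu\tau)(\omega^2+\tau^2)J=k(\tau+\nu)(\omega^2+\tau^2)-\frac{2\varepsilon f}{1-\rho}\,\tau(1-\nu\tau).$$

The first function is positive and decreasing on $(\tau_1,1)$, because $(\omega^2+\tau^2)/((\tau-\tau_1)(\tau-\tau_2))$ is.

*Step 3: $uJ/W$ decreases on $(\psi_1,\pi/4)$.* The factors

$$\frac\tau{\tau-\tau_4},\qquad\frac{1+\tau^2}{(\tau-\tau_5)(\tau-\tau_6)},\qquad\frac1{\tau-\tau_7}$$

are positive and decreasing on $(\tau_1,1)$. For the remaining factor, Newton's interpolation formula gives

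$$\frac{P}{\prod_{j\le3}(\tau-\tau_j)}=k+\frac{P[\tau_1,\tau_2,\tau_3]}{\tau-\tau_3}+\frac{P[\tau_1,\tau_2]}{(\tau-\tau_2)(\tau-\tau_3)}+\frac{P(\tau_1)}{\prod_{j\le3}(\tau-\tau_j)}.$$

The cubic $P$ is convex for $\tau>0$. It therefore suffices to prove that $P(\tau_1)\ge0$ and $P[\tau_1,\tau_2]\ge0$.

At the roots, $J=m\ell/\Pi$. So for $j\le4$ the value $P(\tau_j)$ equals, up to a common positive constant, the value at $\tau_j$ of

$$(\omega^2+\tau^2)\cdot\frac{t(1+\gamma t)}{(t^2+A)(1+t)}\cdot\Bigl[1-\frac{t^2+A}{\gamma^2(1+Bt^2)}\Bigr].$$

All three factors increase with $\tau$ on $(0,\tau_3]$. For the last one this follows from $AB<1$. For the middle one, (12) shows that its logarithmic derivative in $\ln t$ is at most $-\frac12+\frac{\gamma-1}4<0$. The first two factors are positive, and the last has the sign of $\ell$.

If $\ell(\psi_3)\ge0$, it follows that $P(\tau_3)\ge\max(0,P(\tau_4))$. Convexity gives both required inequalities.

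If $\ell(\psi_3)<0$, then $\eta<0$. So $B<0$ and $\psi_7<-45^\circ$. By (9) and (12), $4\psi_1>45^\circ-\theta>34^\circ$. On the other hand, $\ell\le0$ implies

$$\sin2\psi\le\frac{2\beta(\alpha-1/f)}\sigma<\frac{2\beta^2}\sigma=1-\frac1\sigma<0.24,$$

that is, $\psi<7^\circ$. Hence $\ell(\psi_1)>0$ and $P(\tau_3)<0<P(\tau_1)$. Convexity again gives both inequalities.

*Step 4: at $\psi_*$ we have $kfR-2\eta>0$ and $R'<0$.* Put $\zeta=\beta/u$. By (5),

$$W(-\psi)=mu\,(p-Rq),\qquad p=\sigma-2\eta\zeta,\qquad q=K-kf\zeta,\qquad K=k\alpha-\varepsilon\frac{f+2\alpha m}{1+m}.$$

Here $K\le k\alpha$, $K'\ge0$ and $\zeta'<0$. At $\psi_*$ we have $p=Rq$ and $(p-Rq)'>0$.

If $\eta\le0$, then $p>0$, so both $q$ and $kfR-2\eta$ are positive.

If $\eta>0$, then by (12)

$$q\,(kfR-2\eta)=kf\sigma-2\eta K>0.$$

Suppose $q<0$. Then $p<0$, so $u<2\beta\eta$. By (12), $m^2=\rho^2-u^2/4>\beta u$, and hence $\Pi(-\psi_*)=\eta+m^2-\beta u>\eta$. With (8) this gives

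$$kfR>\frac{2k\eta}{f(1+\alpha)}>2\eta,$$

which contradicts the sign of the product. So again both factors are positive.

Finally, $(p-Rq)'>0$ gives

$$R'q<p'-Rq'\le\zeta'\,(kfR-2\eta)<0.$$

Steps 2–4 show that the right side of (13) has nonpositive derivative at $\psi_*$. This contradiction proves the lemma. ∎

### 4.4. Proof of Theorem 2

For generic parameters, some maximum $t_i\ge1$ satisfies

$$g(1/t_i)\le\max\{g(t_2),g(t_4),g(t_6)\}.\tag{14}$$

If $A<0$, take $i=6$ and use Lemma 5. The right side is then the global maximum, since $g\to-\infty$ at both ends of the physical interval. If $A>0$, Lemma 6 places $1/t_i$ in $[t_1,t_6]$, where the same bound holds.

Arbitrary parameters with three maxima are limits of generic ones, and the three maxima persist and converge. So (14) passes to the limit, and so does the inequality $k\ge(1+\alpha)f$ in the case $\eta>0$. Since $t_i\ge1$ is physical, $\gamma f<2$.

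Lemma 3 therefore applies. It gives $t_i\ne1$ and $g(t_i)<g(1/t_i)$. By (14), the maximum at $t_i$ is strictly lower than one of the other two. ∎

Lemma 1 excludes $4\mathbb T^2\to\mathbb T^2$ for intensities of opposite signs. For unequal intensities of the same sign, Lemma 2 excludes $(n_1,n_2)=(0,3)$ and Theorem 2 excludes $(3,0)$. Section 3 gives the bifurcation for equal intensities. This completes the proof of Theorem 1.

In conclusion, the merging of four tori found in [6] characterizes equal intensities: once they differ, no choice of $c$ and $\varepsilon$ restores it. The merging of three tori needs no such symmetry. We have not decided whether three tori can merge into one for intensities of opposite signs, and we have not constructed the full atlas of diagrams proposed in [7].

## References

1. P. J. Torres, P. G. Kevrekidis, D. J. Frantzeskakis, R. Carretero-González, P. Schmelcher, D. S. Hall, Dynamics of vortex dipoles in confined Bose–Einstein condensates, *Phys. Lett. A* **375** (2011), 3044–3050.
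2. R. Navarro et al., Dynamics of a few corotating vortices in Bose–Einstein condensates, *Phys. Rev. Lett.* **110** (2013), 225301.
3. A. G. Greenhill, Plane vortex motion, *Quart. J. Pure Appl. Math.* **15** (1877/78), 10–27.
4. P. E. Ryabov, Bifurcations of Liouville tori in a system of two vortices of positive intensity in a Bose–Einstein condensate, *Dokl. Math.* **99** (2019), 225–229.
5. P. E. Ryabov, S. V. Sokolov, Phase topology of two vortices of identical intensities in a Bose–Einstein condensate, *Rus. J. Nonlin. Dyn.* **15** (2019), 59–66.
6. P. E. Ryabov, Bifurcation of four Liouville tori in one generalized integrable model of vortex dynamics, *Dokl. Phys.* **64** (2019), 325–329; arXiv:1903.09945.
7. P. E. Ryabov, A. A. Shadrin, Bifurcation diagram of one generalized integrable model of vortex dynamics, *Regul. Chaotic Dyn.* **24** (2019), 418–431.
8. P. E. Ryabov, S. V. Sokolov, G. P. Palshin, Dynamics of a few vortices in an ideal fluid and in a Bose–Einstein condensate, arXiv:2103.11667.
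9. G. P. Palshin, New bifurcation diagram in one model of vortex dynamics, *Itogi Nauki Tekh. Sovrem. Mat. Pril. Temat. Obz.* **209** (2022), 33–41.
10. F. R. Gantmacher, *The Theory of Matrices*, Vol. 2, Chelsea, 1959, Ch. XV.
11. G. Pólya, G. Szegő, *Problems and Theorems in Analysis II*, Springer, 1976, Part V.
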